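\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,mathtools,amssymb,amsthm,enumitem}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem*{thmAprime}{Theorem A$'$}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\dist}{dist}
\newcommand{\id}{\mathrm{id}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\E}{\mathbb E}

\title{Stably ergodic laminations in symplectic dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study symplectomorphisms with a normally hyperbolic lamination by compact leaves over a basic set, such as the direct product of a horseshoe with a symplectomorphism that it dominates. If one periodic leaf is center bunched, then along an open and dense set of \emph{real-analytic} directions every small deformation of the product is \emph{stably ergodic} on the lamination. It is in fact Kolmogorov, and hence robustly topologically mixing. No elliptic point, pinching or restriction on the dimension is needed.

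In the $C^r$ topologies we also remove the product structure. The Kolmogorov property then holds on an open and dense set if one periodic leaf is center bunched, and on a residual set under \emph{normal hyperbolicity alone}.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

KAM theory rules out ergodicity on open sets of smooth symplectomorphisms. One therefore looks for large invariant sets on which a typical system is nevertheless indecomposable. The simplest candidates appear when a horseshoe is multiplied by a symplectomorphism of a compact manifold $N$ that it dominates. The product leaves invariant a Cantor family of copies of $N$, and this lamination survives perturbation.

Nassiri and Pujals \cite{NP} used symplectic blenders to construct $C^\infty$ perturbations for which the lamination is robustly transitive. They asked about the ergodicity of its natural measure \cite[Problem 6.3]{NP}. Paradela \cite{P1} obtained topological mixing along an open and dense set of real-analytic directions. He assumes that the map on $N$ has a non-degenerate elliptic fixed point, together with domination and pinching conditions whose strength depends on $\dim N$. Under assumptions of the same kind and with $\dim N=2$, he then proved ergodicity for almost every value of the parameter \cite{P2}. That paper announces a higher dimensional version, and leaves open stable ergodicity, the Kolmogorov property and the case of laminations that are not close to a product.

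The purpose of this work is to settle these three questions and to remove most of the assumptions. We start with the relevant definitions.

\subsection{Normally hyperbolic laminations}
Throughout, $\sigma:\Sigma\to\Sigma$ is an infinite, topologically mixing basic set of a diffeomorphism. Let $F$ be a symplectomorphism of a manifold $(X,\varpi)$. A \emph{lamination over $\Sigma$} is a disjoint union $\mathcal X=\bigsqcup_{\omega\in\Sigma}N_\omega$ of closed connected $C^1$ submanifolds of positive dimension, which depend continuously on $\omega$ in the $C^1$ topology and satisfy $F(N_\omega)=N_{\sigma\omega}$.

\begin{defn}
A compact invariant union of leaves is \emph{$\kappa$-normally hyperbolic} if over it there is a continuous invariant splitting $TX=E^s\oplus E^c\oplus E^u$, with $E^c$ tangent to the leaves, and there are constants $C>0$ and $0<\lambda<1<\alpha$ such that, for $n\ge0$,
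\[
\|DF^n|_{E^s}\|,\ \|DF^{-n}|_{E^u}\|\le C\lambda^n,\qquad \|DF^{\pm n}|_{E^c}\|\le C\alpha^n,\qquad \alpha^{\kappa+1}\lambda<1 .
\]
\end{defn}

The exponent $\kappa$ is normalized as in \cite{P1}. Thus $\kappa=0$ is ordinary normal hyperbolicity and $\kappa=1$ is \emph{center bunching}. We use two assumptions.
\begin{enumerate}[label={[L\arabic*]}]
\item\label{L1} The lamination $\mathcal X$ is $0$-normally hyperbolic.
\item\label{L2} The orbit of some periodic leaf is $1$-normally hyperbolic.
\end{enumerate}
Under \ref{L1} the lamination has a continuation $\mathcal X(F')$ for every $F'$ that is $C^1$ close to $F$. Its leaves are symplectic. We write $2d$ for their dimension and $\mu_\omega$ for the normalized Liouville measure of $N_\omega$. A \emph{natural measure} is an invariant measure
\begin{equation}\label{eq:natural}
\mathfrak m=\int\mu_\omega\,\mathrm d\nu(\omega),
\end{equation}
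where $\nu$ is the equilibrium state of a H\"older potential on $\Sigma$. We call the lamination \emph{Kolmogorov} if every natural measure has the K-property, that is, a trivial Pinsker algebra. Natural measures have full support, so a Kolmogorov lamination is topologically mixing.

\subsection{Real-analytic unfoldings of direct products}
Let $M$ and $N$ be real-analytic symplectic manifolds, with $N$ closed and connected. Let $F_0=F_M\times F_N$ be a product of real-analytic symplectomorphisms, and let $\Sigma\subset M$ be a basic set of $F_M$ as above. Then $\Sigma\times N$ is a lamination. If $F_0=\Phi_{H_0}$ is the time-one map of a Hamiltonian $H_0$, each real-analytic $f:M\times N\times[0,1]\to\mathbb R$ defines an unfolding
\[
F_{\varepsilon,f}=\Phi_{H_0+\varepsilon f}.
\]
In general, a real-analytic closed one-form $\theta$ generates a symplectic flow $\Phi^\varepsilon_\theta$ and defines an unfolding $F_{\varepsilon,\theta}=F_0\circ\Phi_\theta^\varepsilon$. Only a compact neighbourhood of the lamination matters, and $C^r$ topologies refer to convergence on compact sets.

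\subsection{Main results}

\subsection*{Stably ergodic laminations for real-analytic unfoldings}

\begin{thmx}\label{thm:A}
Let $F_0$ be a direct product of real-analytic Hamiltonian diffeomorphisms such that $\Sigma\times N$ satisfies \ref{L1}--\ref{L2}. There is a set $\mathcal G$ of real-analytic Hamiltonians, open in the $C^3$ topology and dense in the real-analytic topology, with the following property. For each $f\in\mathcal G$ there is $\varepsilon_0>0$ such that, for every $0<|\varepsilon|\le\varepsilon_0$ and every symplectomorphism $F$ in some $C^2$ neighbourhood of $F_{\varepsilon,f}$:
\begin{enumerate}
\item The lamination $\mathcal X(F)$ is locally maximal, projects onto $N$, and is Kolmogorov. In particular, it is topologically mixing.
\item If $\Sigma$ is a Cantor set, there is a clopen set $Q\subset\Sigma$, independent of $F$, such that the first return map to the leaves over $Q$ is a skew-product on $\mathbb N^{\mathbb Z}\times N$, once restricted to the points that return infinitely often in both directions. For every Bernoulli measure $\nu$ on $\mathbb N^{\mathbb Z}$ with positive weights, this map has the K-property with respect to \eqref{eq:natural}. In particular, it is topologically mixing.
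\end{enumerate}
\end{thmx}

\begin{thmAprime}
The same holds for direct products of real-analytic symplectomorphisms and the unfoldings $F_{\varepsilon,\theta}$, with $\theta$ in a set that is $C^2$ open and dense in the real-analytic topology.
\end{thmAprime}

Density holds in a strong sense. Every $C^3$ dense vector space of real-analytic Hamiltonians contains a finite dimensional subspace $E$ such that, for every $f$, we have $f+e\in\mathcal G$ for Lebesgue almost every $e\in E$.

\subsubsection*{Comparison of the assumptions}
In \cite{P1,P2} the map $F_M$ has a hyperbolic fixed point $a$ with a transverse homoclinic orbit, and $\{a\}\times N$ is $\kappa$-normally hyperbolic with $\kappa$ large. As soon as $\kappa\ge1$, a horseshoe close to that orbit satisfies \ref{L1}--\ref{L2}. The conclusions there concern a return map as in item (2). Thus in Theorems A and A$'$ of \cite{P1} one can drop the elliptic point and the pinching, and take $\kappa_0=1$ and $r_0=3$ in every dimension. Ergodicity holds for every small nonzero parameter, rather than almost every one as in \cite{P2}, and it is stable.

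\subsection*{Laminations beyond the direct product setting}

\begin{thmx}\label{thm:B}
Let $F$ be a symplectomorphism with a lamination satisfying \ref{L1}. There is a $C^1$ neighbourhood $\mathcal U$ of $F$ such that the following holds in the space $\mathcal U^r$ of $C^r$ symplectomorphisms in $\mathcal U$.
\begin{enumerate}
\item For $r=1,2,\dots,\infty$, the lamination $\mathcal X(F')$ is Kolmogorov for $F'$ in a residual subset of $\mathcal U^r$.
\item If \ref{L2} also holds, then for $r=2,\dots,\infty$ it is Kolmogorov for $F'$ in a $C^2$ open and $C^r$ dense subset of $\mathcal U^r$.
\end{enumerate}
\end{thmx}

Item (1) assumes only the condition that makes the lamination persist. In that regime the holonomies need not be Lipschitz. All perturbations in the proof are compactly supported Hamiltonian diffeomorphisms.

\subsection*{Stably ergodic symplectomorphisms}

\begin{thmx}\label{thm:C}
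Suppose that $X$ is closed and that $\mathcal X=X$ is $1$-normally hyperbolic. Then, for $r=2,\dots,\infty$, the Liouville volume of $X$ has the K-property for every map in a $C^2$ open and $C^r$ dense subset of $\mathcal U^r$. In the product case, where $\Sigma=M$ and $F_M$ is Anosov, it also has the K-property for all the maps $F$ of Theorems \ref{thm:A} and A$'$.
\end{thmx}

This proves the symplectic form of the Pugh--Shub stable ergodicity conjecture for this class of maps. Shub and Wilkinson \cite{SW} approximated certain symplectic products by stably ergodic maps. Horita and Sambarino \cite{HS} treated two dimensional compact center leaves. Leguil and Zhang \cite{LZ} treated any center dimension in the volume preserving category, under a pinching condition that becomes stronger as the dimension grows. These works prove accessibility. We obtain only essential accessibility, but need no pinching.

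\subsubsection*{Conceptual novelties}
We study the group of $su$-loops on one leaf, as in the accessibility approach of Brin and Pesin \cite{BP} and as in \cite{P2}. There are three new ingredients.

The first is a criterion for the $C^1$ stable ergodicity of a group of $C^1$ diffeomorphisms (Theorem \ref{thm:stable}). It is closely related to the microlocal theory of coexpanding on average random maps of DeWitt and Dolgopyat \cite{DD}, see also \cite{DDZ}, whose application to $su$-loops is suggested in \cite{P2}. Our proof combines the defect measures of G\'erard and Tartar \cite{Ge,Ta} with the operator monotonicity of the logarithm. It needs one derivative only, which is why $\kappa=1$ suffices.

The second is a lemma on random unitary operators (Lemma \ref{lem:hilbert}), in the spirit of the Alon--Roichman theorem \cite{AR}. It needs no regularity of the loops and gives the case $\kappa=0$. Independent perturbations of finitely many loops appear in \cite{LZ}; here we perturb infinitely many at once.

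The third is a multiscale argument showing that, under \ref{L2}, the $C^1$ closure of the resulting random group acts transitively (Lemma \ref{lem:transitive}).

\subsection{Some open problems}
The ideal statement would give an open and dense set in every topology under \ref{L1} alone. We fall short of it in two respects. Without \ref{L2} we prove genericity but not openness. In the real-analytic topology we treat only unfoldings of direct products satisfying \ref{L2}. Our method also gives no rate of mixing.

\section{Definitions, strategy and proof of Theorems \ref{thm:A} and \ref{thm:B}}\label{sec:outline}

In this section we reduce the first two theorems to five statements, which are proved in the rest of the paper. We embed a neighbourhood of $\mathcal X$ in a Euclidean space in order to subtract nearby points and vectors.

\subsection{Holonomies and $su$-loops}\label{sec:loops}
We use the following form of the theory of Hirsch, Pugh and Shub.

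\begin{thm}[{\cite[\S\S6--7]{HPS}}]\label{thm:HPS}
Assume \ref{L1}. After an arbitrarily small increase of $\lambda$ and $\alpha$, there are $\delta>0$ and a $C^1$ neighbourhood $\mathcal U$ of $F$ such that the following holds for $F'\in\mathcal U$, with uniform constants.
\begin{enumerate}
\item The sets $N_\omega(F')=\{p:\dist(F'^np,N_{\sigma^n\omega})\le\delta\text{ for all }n\in\mathbb Z\}$ are the leaves of a normally hyperbolic lamination $\mathcal X(F')$ with rates $\lambda,\alpha$.
\item Each $p\in N_\omega(F')$ has a strong stable disk $W^s(p)$, tangent to $E^s$ and contracted at rate $\lambda^n$. These disks are the fibers of a continuous projection $\Omega^s_\omega:W^{cs}_\omega\to N_\omega(F')$. Here $W^{cs}_\omega$ is a $C^1$ manifold containing every point that satisfies the inequality in (1) for $n\ge0$. The objects $W^u(p)$, $W^{cu}_\omega$, $\Omega^u_\omega$ are defined symmetrically, and $W^{cs}_\omega\pitchfork W^{cu}_\omega=N_\omega(F')$. All these manifolds depend continuously on $F',\omega,p$ in the $C^1$ topology.
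\item Over a $1$-normally hyperbolic union of leaves, and for $F'$ of class $C^2$, the manifolds $N_\omega(F')$, $W^{cs}_\omega$, $W^{cu}_\omega$ are $C^2$. They depend continuously on $F'$ in the $C^2$ topologies, with $C^2$ bounds that are uniform in $\omega$ and locally uniform in $F'$.
\end{enumerate}
\end{thm}

By shadowing in $\Sigma$, item (1) shows that $\mathcal X(F')$ is locally maximal. We take the local stable sets of $\Sigma$ small. For $\omega'\in W^s_\loc(\omega)$ the \emph{stable holonomy} is
\[
h^s_{\omega,\omega'}=\Omega^s_{\omega'}|_{N_\omega}:N_\omega\to N_{\omega'} .
\]
Since $\alpha\lambda<1$, it sends $p$ to the only point $p'\in N_{\omega'}$ with $\dist(F^np,F^np')=O(\lambda^n)$. This property also defines it for all $\omega'\in W^s(\omega)$. Unstable holonomies $h^u_{\omega,\omega'}$ are defined symmetrically, and the next result has a symmetric counterpart.

\begin{prop}\label{prop:hol}
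Assume \ref{L1}.
\begin{enumerate}
\item The leaves are symplectic. If $\Gamma\subset W^{cs}_\omega$ is a closed manifold sufficiently $C^1$ close to $N_\omega$, then $\Omega^s_\omega:\Gamma\to N_\omega$ is a homeomorphism that preserves Liouville measure. In particular this holds for the holonomies.
\item In the setting of Theorem \ref{thm:HPS}(3), the maps $\Omega^s_\omega$ are $C^1$ submersions. The holonomies are symplectic $C^1$ diffeomorphisms, and depend continuously in the $C^1$ topology on $F\in C^2$. For $\omega'\in W^s_\loc(\omega)$, $u\in TN_\omega$ and $n\ge0$,
\begin{equation}\label{eq:tangent}
|DF^n(Dh^s_{\omega,\omega'}u)-DF^nu|\le C(\alpha\lambda)^n|u|,
\end{equation}
with $C$ locally uniform in $F\in C^2$.
\end{enumerate}
\end{prop}

We now fix a family of loops. Choose a periodic point $a\in\Sigma$, namely the one given by \ref{L2} when that is assumed. Take three orbit segments of a common length $k$, each made of two homoclinic excursions followed by stays near the orbit of $a$, the six stays having different lengths. Shadowing their concatenations gives a $\sigma^k$-invariant set $\Sigma'\simeq\{0,1,2\}^{\mathbb Z}$ whose first $k$ iterates are disjoint. Let $\widehat\Sigma$ be the union of these iterates. If the stays are long, orbits in $\widehat\Sigma$ spend nearly all their time close to that of $a$. So under \ref{L2} we may assume that the leaves over $\widehat\Sigma$ form a $1$-normally hyperbolic set for all $F'\in\mathcal U$. Over $\widehat\Sigma$, the letters $\lambda,\alpha$ then denote its rates.

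Fix a large $n_*$. For $n\ge n_*$ and $w\in\{0,1\}^n$ define the \emph{rectangle} $R=(o,x,c,y)$ of \emph{level} $n$ by
\[
o=(0^\infty.0^\infty),\quad x=(0^\infty\,2\,0^n.0^\infty),\quad c=(0^\infty\,2\,0^n.0^n\,w\,2\,0^\infty),\quad y=(0^\infty.0^n\,w\,2\,0^\infty).
\]
Its \emph{loop} is the $\mu_o$-preserving homeomorphism
\[
g_R(F)=h^u_{y,o}\circ h^s_{c,y}\circ h^u_{x,c}\circ h^s_{o,x}:N_o\to N_o .
\]
Let $G(F)$ be the group generated by all these loops. We call a group \emph{ergodic} if its only invariant $L^2$ functions are the constants.

Each side of $R$ is a $k(n-n_*)$-th iterate of a pair in a local stable or unstable set. Applying \eqref{eq:tangent} to the preimage of a unit vector, we get under \ref{L2}
\begin{equation}\label{eq:small}
\|g_R(F)-\id\|_{C^1}\le C(\alpha^2\lambda)^n .
\end{equation}

If $\Sigma$ is a Cantor set, it is a subshift of finite type. We recode it so that some periodic orbit avoids the one-symbol cylinder $Q$ containing $o$. The first return words to $Q$ then form an infinite alphabet, which gives the coding by $\mathbb N^{\mathbb Z}$ in Theorem \ref{thm:A}. We take $n_*$ so large that all rectangles lie in $Q$, with their sides in symbolic local stable and unstable sets.

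\begin{prop}\label{prop:hopf}
Assume \ref{L1}. If $G(F)$ is ergodic, then $\mathcal X(F)$ is Kolmogorov. If moreover $\Sigma$ is a Cantor set, the return map over $Q$ has the K-property for every Bernoulli measure with positive weights.
\end{prop}

Propositions \ref{prop:hol} and \ref{prop:hopf} are proved in Section \ref{sec:hol}.

\subsection{Stably ergodic groups}
Let $N$ be a closed connected manifold, and let $\mu$ be a probability measure with positive $C^1$ density.

\begin{defn}
A group $G$ of $\mu$-preserving $C^1$ diffeomorphisms of $N$ is \emph{rich} if it acts transitively on $N$ and, for some (hence every) $z\in N$, the stabilizer of $z$ preserves no probability measure on $\mathbb P(T^*_zN)$.
\end{defn}

\begin{thm}\label{thm:stable}
Let $G$ be rich. Let $G_j$ be groups of $C^1$ diffeomorphisms preserving probability measures $\mu_j$ whose densities converge in $C^1$ to that of $\mu$. Suppose that every $g\in G$ is the $C^1$ limit of a sequence $g_j\in G_j$. Then $G_j$ is ergodic for all large $j$.
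\end{thm}

The proof is in Section \ref{sec:stable}. The word length of $g_j$ may grow with $j$, and this will let us treat all small values of $\varepsilon$.

\subsection{Typicality of the assumptions}
Theorem \ref{thm:B} rests on the following result, proved in Sections \ref{sec:indep} and \ref{sec:random}.

\begin{prop}\label{prop:dense}
Let $F\in\mathcal U$. There are compactly supported Hamiltonian diffeomorphisms $\Phi$, arbitrarily $C^\infty$ close to the identity, such that $G(F\circ\Phi)$ is ergodic. If \ref{L2} holds and $F$ is $C^2$, one can choose $\Phi$ so that the $C^1$ closure of $G(F\circ\Phi)$ is rich.
\end{prop}

In the setting of Theorems \ref{thm:A} and A$'$, write the unfolding as $F_\varepsilon=F_0\circ\Psi_\varepsilon$. Its \emph{generator} is the symplectic vector field $Z=\partial_\varepsilon\Psi_\varepsilon|_{\varepsilon=0}$. For $F_{\varepsilon,\theta}$ it is the field dual to $\theta$. For $F_{\varepsilon,f}$ it has the Hamiltonian
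\begin{equation}\label{eq:K}
K(f)=\int_0^1f(\phi^s(\cdot),s)\,\mathrm ds,
\end{equation}
where $\phi^s$ is the flow of $H_0$. Let $Z_\omega$ be the $N$-component of $Z$ along $\{\omega\}\times N$, which is a symplectic vector field on $N$. The leaves are graphs over $N$, and we identify them with $N$. Let $\mathcal J_z$ be the space of $1$-jets at $z\in N$ of symplectic vector fields.

\begin{prop}\label{prop:melnikov}
Assume that $\Sigma\times N$ satisfies \ref{L1}--\ref{L2}.
\begin{enumerate}
\item For every rectangle $R$ we have $g_R(F_\varepsilon)=\id+\varepsilon Y_R+o_{C^1}(\varepsilon)$, where
\begin{equation}\label{eq:melnikov}
Y_R=\sum_{n\in\mathbb Z}(F_N^n)^*\big(Z_{\sigma^no}-Z_{\sigma^nx}+Z_{\sigma^nc}-Z_{\sigma^ny}\big),\qquad \|Y_R\|_{C^1}\le C\|Z\|_{C^2}.
\end{equation}
\item There are rectangles $R_1,\dots,R_m$ and, inside any $C^3$ dense vector space of smooth Hamiltonians, a finite dimensional space $E$ with the following property. For every $f$ and almost every $e\in E$, the generator associated with $f+e$ satisfies
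\begin{equation}\label{eq:span}
\operatorname{span}\{j^1_zY_{R_1},\dots,j^1_zY_{R_m}\}=\mathcal J_z\qquad\text{for all }z\in N.
\end{equation}
The same holds for the forms $\theta+\mathrm de$, with $e$ independent of time.
\end{enumerate}
\end{prop}

Formula \eqref{eq:melnikov} is a version of the Melnikov formula for scattering maps \cite{DLS}. We prove it in Section \ref{sec:generic}, because we need it in $C^1$ under center bunching alone. Condition \eqref{eq:span} is a $1$-jet version of the control theoretic conditions of \cite{GLS,P1}.

\subsection{Proof of Theorems \ref{thm:A} and A$'$}
Let $\mathcal G$ be the set defined by \eqref{eq:span}. By Proposition \ref{prop:melnikov} it is open and dense in the stated topologies. Fix a direction in $\mathcal G$, and let $G$ be the group generated by the flows $\varphi^s_i$ of the $C^1$ symplectic vector fields $Y_i=Y_{R_i}$.

These flows act on the connected bundle of symplectic frames of $N$, with continuous generators. By \eqref{eq:span}, the generators span the tangent space at each frame $b$. The continuous map $(s_1,\dots,s_m)\mapsto\varphi_1^{s_1}\cdots\varphi_m^{s_m}(b)$ is therefore differentiable at $0$ with surjective derivative. By Brouwer's theorem its image is a neighbourhood of $b$. All orbits are thus open, so $G$ is transitive on frames. The derivatives of the stabilizer of a point then form the whole symplectic group, and $G$ is rich.

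Suppose that there are nonzero $\varepsilon_j\to0$ such that each $F_{\varepsilon_j}$ is a $C^2$ limit of symplectomorphisms with non-ergodic loop group. By Propositions \ref{prop:hol} and \ref{prop:melnikov}, we can choose such maps $F_j\to F_0$ with
\[
g_{R_i}(F_j)=\id+\varepsilon_jY_i+o_{C^1}(\varepsilon_j),\qquad i=1,\dots,m.
\]
Euler's scheme converges for $Y_i$ and, since $DY_i$ is uniformly continuous, for its variational equation. Hence $g_{R_i}(F_j)^{\lfloor s/\varepsilon_j\rfloor}\to\varphi^s_i$ in $C^1$. The leaves $N_o(F_j)$ converge in $C^2$, so their Liouville densities converge in $C^1$. Theorem \ref{thm:stable} shows that $G(F_j)$ is ergodic for large $j$, a contradiction. Proposition \ref{prop:hopf} completes the proof. \qed

\subsection{Proof of Theorem \ref{thm:B}}
Parametrize the leaves $N_o(F')$ by a fixed manifold $N$, continuously in $F'$. The projection of a function onto the invariant functions lies in the closed convex hull of its orbit. So $G(F')$ is ergodic if and only if, for each $j$ and each $u$ in a countable dense subset of $C(N)$, some convex combination of the functions $u\circ g$, $g\in G(F')$, has variance less than $1/j$. Each of these conditions is $C^1$ open in $F'$. Hence ergodicity of $G(F')$ defines a $G_\delta$ set, which is dense by Proposition \ref{prop:dense}.

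Under \ref{L2}, the maps $F'$ for which $\overline{G(F')}$ is rich are dense in $\mathcal U^r$. If $F_j\to F'$ in $C^2$, then by Proposition \ref{prop:hol} and a diagonal argument every element of $\overline{G(F')}$ is a $C^1$ limit of elements of $G(F_j)$. By Theorem \ref{thm:stable}, the loop group is ergodic on a $C^2$ neighbourhood of $F'$. Both items now follow from Proposition \ref{prop:hopf}. \qed

\section{Holonomies and the Hopf argument}\label{sec:hol}

\subsection{Proof of Proposition \ref{prop:hol}}
(1) Invariance of $\varpi$ and $\alpha\lambda<1$ give $\varpi(E^s,E^s\oplus E^c)=\varpi(E^u,E^u\oplus E^c)=0$. Hence $E^c$ and $E^s\oplus E^u$ are symplectic and orthogonal, and $\dim E^s=\dim E^u$.

By domination, $F^n\Gamma$ is a graph over $N_{\sigma^n\omega}$ in a tubular neighbourhood of uniform size, with height $O(\lambda^n)$ and slope tending to zero. The tubular projection $\mathrm{pr}_n:F^n\Gamma\to N_{\sigma^n\omega}$ is thus a diffeomorphism whose Jacobian for the Liouville forms tends uniformly to $1$. The same is true of $\Omega_n=F^{-n}\circ\mathrm{pr}_n\circ F^n:\Gamma\to N_\omega$.

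Write $\Omega=\Omega^s_\omega$. For $q\in\Gamma$ the points $\mathrm{pr}_nF^nq$ and $F^n\Omega q$ lie in one leaf, at distance $O(\lambda^n)$. Therefore $\dist(\Omega_nq,\Omega q)=O((\alpha\lambda)^n)$. It follows that $\Omega|_\Gamma$ is onto and preserves Liouville measure. If $\Omega q=\Omega q'$, then $F^nq$ and $F^nq'$ are at distance $O(\lambda^n)$ in $F^n\Gamma$. On that manifold $F^{-n}$ has Lipschitz constant at most $\alpha^ne^{o(n)}$, so $q=q'$.

(2) Let $v$ be tangent to a strong stable disk, and let $u$ be tangent to $W^{cs}_\omega$ at the same point. Then $\varpi(v,u)=\varpi(DF^nv,DF^nu)\to0$. By a count of dimensions, the disks are integral manifolds of the symplectic orthogonal of $TW^{cs}_\omega$. By Theorem \ref{thm:HPS}(3), this distribution is $C^1$ with uniform bounds, and depends continuously on $F$.

Near $p\in N_\omega$ choose coordinates $(z,s)$ on $W^{cs}_\omega$ in which $p=0$, $N_\omega=\{s=0\}$, and the distribution is $\mathrm dz=\Theta(z,s)\,\mathrm ds$ with $\Theta(0)=0$. The point $\Omega(z,s)$ is obtained by integrating this equation along the segment from $s$ to $0$. So $\Omega$ is a $C^1$ submersion that depends continuously on $F$, and Gronwall's inequality gives
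\begin{equation}\label{eq:DOmega}
D\Omega(q)=D\Omega(p)+O(\dist(p,q)).
\end{equation}

Let $u\in T_pN_\omega$ be a unit vector, and put $u_n=DF^nu$ and $u_n'=DF^nDh^s_{\omega,\omega'}u$. Both have size $O(\alpha^n)$, their base points are $O(\lambda^n)$ apart, and $u_n=D\Omega^s_{\sigma^n\omega}u'_n$. By \eqref{eq:DOmega},
\[
u_n'-u_n=s_n+O((\alpha\lambda)^n),\qquad s_n\in E^s(F^np).
\]
Since $DF$ is Lipschitz, $s_{n+1}=DFs_n+O((\alpha\lambda)^n)$. As $\alpha>1$, this gives $|s_n|=O((\alpha\lambda)^n)$ and proves \eqref{eq:tangent}. Finally, for two such vectors $u,v$, the difference $\varpi(u'_n,v_n')-\varpi(u_n,v_n)$ is independent of $n$ and is $O((\alpha^2\lambda)^n)$. So it vanishes, and the holonomy is symplectic. \qed

\subsection{Proof of Proposition \ref{prop:hopf}}
Let $S$ be $F$ or the return map, and let $\mathfrak m$ be the measure \eqref{eq:natural} under consideration. Let $\phi$ be a bounded function that is measurable for the Pinsker algebra of $S$.

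\emph{Step 1.} Using balls of generic radii, choose increasing finite partitions $\mathcal P_i$ with diameters tending to zero, such that the $\rho$-neighbourhood of $\partial\mathcal P_i$ has measure $O_i(\rho)$. By Borel--Cantelli, for almost every $p$ we have $\dist(S^np,\partial\mathcal P_i)\ge n^{-2}$ when $|n|$ is large. An orbit exponentially asymptotic to that of $p$ then has eventually the same itinerary. The Pinsker algebra is generated by the forward tail algebras of the $\mathcal P_i$, and also by the backward ones \cite{Ro}. Hence, on a set of full measure, $\phi$ takes equal values at exponentially asymptotic points. Put $\phi_\omega=\phi|_{N_\omega}\in L^2(\mu_\omega)$. Since holonomies preserve measure, there is a set of full $\nu$-measure on which $\phi_\omega=\phi_{\omega'}\circ h^{s,u}_{\omega,\omega'}$ for all local holonomies.

\emph{Step 2.} We make this section continuous, as in \cite{AV}. The measure $\nu$ has full support, and on each small product neighbourhood it is equivalent to a product measure \cite{Le}. For the return map, $\nu$ is a fully supported product measure on all of $Q$. Pick a typical point $\omega_0$ of the neighbourhood. Transport $\phi_{\omega_0}$ along its local unstable set, and from there along local stable sets. By Fubini's theorem the resulting section agrees almost everywhere with $\phi$. It is continuous in $L^2$ and invariant under local stable holonomies. The opposite order gives a continuous version invariant under local unstable holonomies. By full support the two versions coincide.

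\emph{Step 3.} For this continuous version, $\phi_o$ is invariant under $G(F)$, and hence constant. So $\phi$ equals this constant over a product neighbourhood of $o$, which settles the case of the return map. For $F$, apply Step 2 also to the functions $\phi\circ F^n$. This shows that the continuous version is invariant under all stable holonomies. Since $W^s(o)$ is dense in $\Sigma$, the function $\phi$ is constant. \qed

\section{Stable ergodicity of rich groups}\label{sec:stable}

In this section we prove Theorem \ref{thm:stable}.

\begin{lem}\label{lem:rich}
A rich group is ergodic and preserves no probability measure on $\mathbb P(T^*N)$.
\end{lem}

\begin{proof}
The density points of an almost invariant set form an invariant set, which is therefore empty or all of $N$. This gives ergodicity.

Let $\varrho$ be an invariant probability measure on $\mathbb P(T^*N)$, with projection $\bar\varrho$ to $N$. The upper density of $\bar\varrho$ with respect to $\mu$ is finite at $\mu$-almost every point. By transitivity it is finite everywhere. Hence $\bar\varrho\ll\mu$ \cite[Theorem 2.12]{Ma}, and $\bar\varrho=\mu$ by ergodicity. Disintegrate $\varrho=\int\varrho_z\,\mathrm d\mu(z)$, and let $z_1$ be a point of approximate continuity of $z\mapsto\varrho_z$. If $g\in G$ fixes $z_1$, the maps $z\mapsto\varrho_{gz}$ and $z\mapsto g_*\varrho_z$ agree almost everywhere and are approximately continuous at $z_1$. So $g_*\varrho_{z_1}=\varrho_{z_1}$, which contradicts richness.
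\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stable}]
\emph{Step 1: a common smooth volume.} We use Moser's argument. Let $\mu_*$ be a smooth Riemannian probability volume, and write $\mu=\rho\mu_*$. Solve $\operatorname{div}v=1-\rho$ with $v$ a gradient. By Schauder estimates, $v\in C^1$ depends continuously on $\rho\in C^1$. The time-one map of the field $v/(1-s+s\rho)$, $s\in[0,1]$, sends $\mu_*$ to $\mu$ and depends continuously on $\rho$ in the $C^1$ topology. Conjugating by these maps, we may assume that $\mu_j=\mu$ is smooth. Write $U_gu=u\circ g$ for the unitary action on $L^2(\mu)$.

\emph{Step 2: observables that depend continuously on $g\in C^1$.} Let $\mathcal A$ be the norm closure of the classical pseudodifferential operators of order zero. It contains the compact operators, and the principal symbol identifies the quotient by them with $C(S^*N)$. For a continuous Riemannian metric $\gamma$, let $L_\gamma\ge1$ be the self-adjoint operator with quadratic form $\int(|\mathrm du|_\gamma^2+|u|^2)\,\mathrm d\mu$ on $H^1$. Put
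\[
A_{\gamma,\gamma'}=\log L_\gamma-\log L_{\gamma'},\qquad a_{\gamma,\gamma'}(\xi)=\log\big(|\xi|^2_\gamma/|\xi|^2_{\gamma'}\big),\quad\xi\in\mathbb P(T^*N).
\]
If $|a_{\gamma,\gamma'}|\le t$, then $e^{-t}L_{\gamma'}\le L_\gamma\le e^tL_{\gamma'}$ as forms. The logarithm is operator monotone, as the formula $\log L=\int_0^\infty((1+s)^{-1}-(L+s)^{-1})\,\mathrm ds$ shows. So $A_{\gamma,\gamma'}$ extends to a bounded operator, with
\begin{equation}\label{eq:loewner}
\|A_{\gamma,\gamma'}\|\le\|a_{\gamma,\gamma'}\|_{C^0}.
\end{equation}
For smooth $\gamma$, the operator $\log L_\gamma$ is pseudodifferential, with symbol $\log|\xi|_\gamma^2$ modulo symbols of order $-1$ (see \cite{Se} and \cite[Chapter XII]{Tay}). Thus, for smooth metrics, $A_{\gamma,\gamma'}$ belongs to $\mathcal A$ and has principal symbol $a_{\gamma,\gamma'}$. By \eqref{eq:loewner} and approximation, the same holds for continuous metrics.

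If $g$ is a $C^1$ diffeomorphism preserving $\mu$, then $U_g^{-1}L_\gamma U_g=L_{g_*\gamma}$, and so
\[
U_g^{-1}A_{\gamma,\gamma'}U_g=A_{g_*\gamma,g_*\gamma'} .
\]
Let $A$ be any polynomial in the operators $A_{\gamma,\gamma'}$, with symbol $a$. Then $U_g^{-1}AU_g$ belongs to $\mathcal A$ and has symbol $a\circ g^*$. By \eqref{eq:loewner}, it depends continuously in norm on $g\in C^1$. By the Stone--Weierstrass theorem, these symbols $a$ are dense in $C(\mathbb P(T^*N))$.

\emph{Step 3: the defect measure.} Suppose that, along a subsequence, there are $G_j$-invariant functions $u_j$ of mean zero and norm one. Any weak limit is $G$-invariant and has mean zero. So $u_j\rightharpoonup0$ by Lemma \ref{lem:rich}. Along a further subsequence, $A\mapsto\lim\langle Au_j,u_j\rangle$ defines a state on the separable algebra $\mathcal A$. It vanishes on compact operators, so it is integration of the symbol against a probability measure on $S^*N$. Let $\varrho$ be the image of this measure in $\mathbb P(T^*N)$. For $A$ as in Step 2 and $G_j\ni g_j\to g\in G$,
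\[
\int a\circ g^*\,\mathrm d\varrho=\lim\langle U_g^{-1}AU_gu_j,u_j\rangle=\lim\langle U_{g_j}^{-1}AU_{g_j}u_j,u_j\rangle=\lim\langle Au_j,u_j\rangle=\int a\,\mathrm d\varrho .
\]
Hence $\varrho$ is $G$-invariant, which contradicts Lemma \ref{lem:rich}.
\end{proof}

\section{Independent perturbations of the loops}\label{sec:indep}

In this section and the next, $F$ is any map in $\mathcal U$. Leaves, invariant manifolds and holonomies are those of $F$ unless we say otherwise. We show that all the loops can be perturbed simultaneously and independently.

\subsection{Isolated corners}
For a rectangle $R=(o,x,c,y)$ of level $n$, let $V_R$ be the $e^{-Bn}$-neighbourhood of $N_c$.

\begin{lem}\label{lem:isolated}
For $B$ large the sets $V_R$ are pairwise disjoint. Their union is disjoint from the orbits of the leaves $N_o,N_x,N_y$ of every rectangle, and from $F^j(V_R\cap W^{cs}_c)$ and $F^{-j}(V_R\cap W^{cu}_c)$ for every $R$ and $j\ge1$.
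\end{lem}

\begin{proof}
Let $[0],[1],[2]\subset\Sigma'$ be the one-symbol cylinders. Choose a small $\delta'>0$ such that the parts of $\mathcal X$ over the $3k$ sets $\sigma^i[s]$, $0\le i<k$, are more than $4\delta'$ apart. Let $O$ be the $\delta'$-neighbourhood of the part over $[2]$. For $B$ large, every $p\in V_R$ satisfies $\dist(F^ip,N_{\sigma^ic})<\delta'$ for $|i|\le2kn$. This extends to all $i\ge0$ if $p\in W^{cs}_c$, and to all $i\le0$ if $p\in W^{cu}_c$.

So the orbit of $p$ has consecutive visits to $O$ at the times $-k(n+1)$ and $2kn$. These determine $n$, and the itinerary between them determines $w$. Hence the sets $V_R$ are disjoint. Orbits in $N_o,N_x,N_y$ visit $O$ at most once, so they avoid them.

Suppose that $p\in V_R\cap W^{cs}_c$ and $F^jp\in V_{R'}$, with $j\ge0$ and $R'$ of level $n'$. Then $j-k(n'+1)$ and $j+2kn'$ are consecutive visiting times. The only positive visiting time is $2kn$, and the previous one is $-k(n+1)$. So $n'=n$ and $j=0$. The backward statement is symmetric.
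\end{proof}

Let $K_R$ be smooth Hamiltonians, compactly supported in $V_R$, whose sum converges in $C^\infty$ and is $C^2$ small. Let $\Phi_R$ be the time-one map of $K_R$, and $\Phi$ that of the sum. Put
\[
\Gamma_R=W^{cu}_c\cap\Phi_R^{-1}(W^{cs}_c),\qquad \vartheta_R=\Omega^s_c\circ\Phi_R\circ(\Omega^u_c|_{\Gamma_R})^{-1}:N_c\to N_c .
\]
By transversality, $\Gamma_R$ and $\Phi_R\Gamma_R$ are closed manifolds $C^1$ close to $N_c$. By Proposition \ref{prop:hol}, $\vartheta_R$ is a homeomorphism preserving $\mu_c$.

\begin{lem}\label{lem:indep}
The map $F'=F\circ\Phi$ has $N_o(F')=N_o$, and
\begin{equation}\label{eq:indep}
g_R(F')=h^u_{y,o}\circ h^s_{c,y}\circ\vartheta_R\circ h^u_{x,c}\circ h^s_{o,x}.
\end{equation}
In particular, $g_R(F')$ depends on $K_R$ only.
\end{lem}

\begin{proof}
By Lemma \ref{lem:isolated}, the orbits of points in $N_o,N_x,N_y$ do not change. So neither do these leaves, nor the holonomies $h^s_{o,x}$ and $h^u_{y,o}$. Since $\Phi_R$ is the identity outside $V_R$ and $W^{cu}_c\cap W^{cs}_c=N_c$, both $\Gamma_R$ and $\Phi_R\Gamma_R$ lie in $V_R$. For $q\in\Gamma_R$ and $j\ge1$, Lemma \ref{lem:isolated} then gives
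\[
F'^{-j}q=F^{-j}q,\qquad F'^jq=F^j\Phi_Rq .
\]
By Theorem \ref{thm:HPS}(1), $\Gamma_R$ is contained in the connected manifold $N_c(F')$, so the two are equal. The $F'$-orbit of $q$ is asymptotic at rate $\lambda^j$ to that of $h^u_{c,x}\Omega^u_cq$ in the past, and to that of $h^s_{c,y}\Omega^s_c\Phi_Rq$ in the future. This is \eqref{eq:indep}.
\end{proof}

\subsection{Random perturbations}
Fix smooth compactly supported functions $H=(H_1,\dots,H_P)$ whose differentials span $T^*X$ at every point of $\mathcal X$. For $R$ of level $n$, let $\chi_R$ be a cutoff supported in $V_R$, equal to $1$ within distance $e^{-Bn}/3$ of $N_c$, and with $\|\chi_R\|_{C^l}\le C_le^{Bln}$. We consider
\begin{equation}\label{eq:KR}
K_R=\chi_R\,\langle t,H\rangle,\qquad t\in\mathbb R^P,\quad |t|\le\eta_n:=e^{-n^2},
\end{equation}
and write $\vartheta_{R,t}$ and $g_{R,t}$ for the resulting maps. For every $l$, the sum $\sum_{n\ge n_0}2^ne^{Bln}\eta_n$ tends to zero as $n_0\to\infty$. So if we perturb only at levels $n\ge n_0$ with $n_0$ large, every choice of parameters gives a map $\Phi$ that is $C^\infty$ close to the identity.

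\begin{lem}\label{lem:density}
There is $L\ge1$ with the following property. Let $R$ have large level $n$, let $z\in N_c$, and let $t$ be uniformly distributed in the ball of radius $\eta=\eta_n$. Then the law of $\vartheta_{R,t}(z)$ has a density with respect to $\mu_c$ that lies between
\[
L^{-1}\eta^{-2d}\,\mathbf 1_{B(z,\eta/L)}\qquad\text{and}\qquad L\,\eta^{-2d}\,\mathbf 1_{B(z,L\eta)} .
\]
\end{lem}

\begin{proof}
Everything takes place within distance $O(\eta)$ of $N_c$, so we may ignore the cutoff. Let $\Phi_t$ be the time-one map of $\langle t,H\rangle$, and put $W=W^{cs}_c$ and $b=\dim W$. Then $\vartheta_{R,t}(z)=\Omega^s_c(q(t,z))$, where $q(t,z)$ is the intersection point of $\Phi_t(W^u(z))$ with $W$.

The map $t\mapsto q(t,z)\in W$ is $C^1$ and $q(0,z)=z$. Its derivative at $0$ sends $t$ to the projection along $E^u$ of the Hamiltonian vector of $\langle t,H\rangle$ at $z$, so it is onto. By compactness, the derivative is equicontinuous and uniformly surjective as $c$ and $z$ vary. Hence, for all small $\eta$, the law of $q(t,z)$ has a density $\rho_{z,\eta}$ with respect to the Riemannian volume of $W$ such that
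\[
C^{-1}\eta^{-b}\,\mathbf 1_{B(z,\eta/C)}\le\rho_{z,\eta}\le C\eta^{-b}\,\mathbf 1_{B(z,C\eta)} .
\]

The projection $\Omega^s_c$ may be only continuous, so we compare $\rho_{z,\eta}$ with its average $\bar\rho_\eta=\int\rho_{z,\eta}\,\mathrm d\mu_c(z)$. Each $\vartheta_{R,t}$ preserves $\mu_c$, so $\Omega^s_c$ sends the measure with density $\bar\rho_\eta$ exactly to $\mu_c$. The function $\bar\rho_\eta$ is $O(\eta^{2d-b})$ everywhere and vanishes at distance more than $C\eta$ from $N_c$. It is comparable to $\eta^{2d-b}$ within distance $\eta/2C$ of $N_c$. Also $\dist(q,\Omega^s_cq)=O(\dist(q,N_c))$. So for a large constant $C_1$ and then a large constant $L$,
\[
\rho_{z,\eta}\le L\eta^{-2d}\bar\rho_{C_1\eta}\quad\text{on }W,\qquad
\rho_{z,\eta}\ge L^{-1}\eta^{-2d}\bar\rho_{\eta/C_1}\quad\text{on }(\Omega^s_c)^{-1}B(z,\eta/2C).
\]
Pushing these inequalities forward by $\Omega_c^s$, and noting that $\dist(\vartheta_{R,t}(z),z)=O(\eta)$, we obtain the lemma.
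\end{proof}

\section{Ergodicity and transitivity of random groups of loops}\label{sec:random}

In this section we prove Proposition \ref{prop:dense}. Fix $n_0$ large. A rectangle of level $n\ge n_0$ is called \emph{random} if its word $w$ begins with $1$, and \emph{reserved} otherwise. We give the random rectangles independent uniform parameters in \eqref{eq:KR}, and let $G_{\mathrm r}$ be the group generated by their loops. By Lemma \ref{lem:indep} these loops are independent, and later perturbations at reserved rectangles do not affect them.

\subsection{Ergodicity without bunching}

\begin{lem}\label{lem:hilbert}
Let $U_1,U_2,\dots$ be independent random unitary operators on a separable Hilbert space. Suppose that their expectations are Hilbert--Schmidt, with $\|\E U_j\|_{\HS}\le e^{o(j)}$. Then almost surely the space of vectors fixed by all the $U_j$ has finite dimension.
\end{lem}

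\begin{proof}
Put $P_i=\frac14(U_{4i-3}+\dots+U_{4i})$, $\bar P_i=\E P_i$ and $D_i=P_i-\bar P_i$. By independence, for every fixed vector $u$,
\begin{equation}\label{eq:variance}
\E\|D_iu\|^2\le\tfrac14\|u\|^2,\qquad \E\|D_i^*u\|^2\le\tfrac14\|u\|^2 .
\end{equation}
Let $\Pi$ be the orthogonal projection onto the fixed vectors. Then $\Pi=\Pi P_i=\Pi\bar P_i+\Pi D_i$ for every $i$. By induction,
\[
\Pi=\Pi\sum_{i=1}^\ell\bar P_iD_{i-1}\cdots D_1+\Pi D_\ell\cdots D_1 .
\]
Independence and \eqref{eq:variance} give $\E\|D_\ell\cdots D_1u\|^2\le4^{-\ell}\|u\|^2$ and, on taking adjoints,
\[
\E\|\bar P_iD_{i-1}\cdots D_1\|_{\HS}^2\le4^{1-i}\|\bar P_i\|^2_{\HS}\le4^{-i}e^{o(i)} .
\]
So almost surely the last term of the identity tends to zero on each vector of an orthonormal basis, and the series converges in the Hilbert--Schmidt norm. Thus $\Pi$ is Hilbert--Schmidt, and its rank is finite.
\end{proof}

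\begin{proof}[Proof of the first part of Proposition \ref{prop:dense}]
List the random rectangles by increasing level, so that the $j$-th has level $n=O(\log j)$. Let $U_j$ be composition with its loop on $L^2(\mu_o)$. By \eqref{eq:indep} and Lemma \ref{lem:density}, $\E U_j$ is, up to unitary factors, an integral operator with kernel bounded by $Le^{2dn^2}=e^{o(j)}$. By Lemma \ref{lem:hilbert} we can fix the parameters so that the space of $G_{\mathrm r}$-invariant functions has finite dimension.

Let $u$ be a non-constant function in this space, and let $R$ be a reserved rectangle of level $n$. We claim that $u\circ g_{R,t}\ne u$ for some $|t|\le\eta_n$. If not, put $v=u\circ h^u_{y,o}\circ h^s_{c,y}$. Since $\vartheta_{R,0}=\id$, we get $v\circ\vartheta_{R,t}=v$ for all such $t$. By the lower bound in Lemma \ref{lem:density}, $v(z)=v(z')$ for almost every pair at distance less than $\eta_n/L$. As $N_c$ is connected, $v$ is constant, and so is $u$. This proves the claim.

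Adding this loop to the group lowers the dimension of the space of invariant functions. After finitely many such steps, with distinct reserved rectangles, only the constants remain.
\end{proof}

\subsection{Transitivity under bunching}
From now on we assume \ref{L2} and $F\in C^2$. We write $N=N_o$ and $\mu=\mu_o$.

\begin{lem}\label{lem:transitive}
Almost surely the $C^1$ closure of $G_{\mathrm r}$ acts transitively on $N$.
\end{lem}

\begin{proof}
The local holonomies are now uniformly bi-Lipschitz. So, after increasing $L$, the bounds of Lemma \ref{lem:density} hold for the law of $g_{R,t}(z)$, with balls centered at $g_{R,0}(z)$. Fix a large level $n$ and put
\[
\eta=\eta_n,\qquad\rho=\eta_{n+2},\qquad\ell=n^3,\qquad J=\lfloor2^{n-1}/\ell\rfloor .
\]
By \eqref{eq:small}, words of length at most $2\ell$ in loops of level $n$ and their inverses are $O(n^3(\alpha^2\lambda)^n)$ close to the identity in $C^1$. In particular they are $2$-Lipschitz. Form $\ell$ disjoint blocks of $J$ random rectangles of level $n$. Let $P_iu$ be the average of $u\circ g^{-1}$ over the loops $g$ of the $i$-th block, and let $\bar P_i=\E P_i$. For $z\in N$ put
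\[
u^z_0=\mathbf 1_{B(z,\rho)}/\mu(B(z,\rho)),\qquad u^z_i=P_iu^z_{i-1}.
\]
All norms below are in $L^2(\mu)$.

\emph{Step 1: concentration.} For fixed $u$, the variable $\|P_iu-\bar P_iu\|$ has mean at most $J^{-1/2}\|u\|$. It changes by at most $2\|u\|/J$ when one of the $J$ parameters is changed. By McDiarmid's bounded differences inequality \cite{Mc}, it exceeds $2J^{-1/4}\|u\|$ with probability at most $e^{-\sqrt J/2}$. We apply this conditionally on the earlier blocks, for $z$ in a $\rho$-net of $N$ with $e^{O(n^2)}$ points. By Borel--Cantelli, almost surely for all large $n$, all net points $z$ and all $i\le\ell$,
\begin{equation}\label{eq:conc}
\|u^z_i-\bar P_iu^z_{i-1}\|\le2J^{-1/4}\|u^z_{i-1}\| .
\end{equation}

\emph{Step 2: nearby balls have overlapping images.} Let $z,z'$ be net points with $\dist(z,z')\le\eta/10L$, and put $a_i=\|u_i^z\|+\|u_i^{z'}\|$. We have $a_\ell\ge2$ and $a_0\le e^{O(n^2)}<2^\ell$. So there is $i$ with $a_i\ge a_{i-1}/2$. For $v=\bar P_iu^z_{i-1}$ and $v'=\bar P_iu^{z'}_{i-1}$, estimate \eqref{eq:conc} gives
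\begin{equation}\label{eq:relative}
\|u_i^z-v\|+\|u_i^{z'}-v'\|\le4J^{-1/4}a_i .
\end{equation}
Let $\varrho$ be the empirical distribution of the points $g_{R,0}\,g_{i-1}\cdots g_1(z)$, where $g_j$ runs over the loops of the $j$-th block and $R$ over the $i$-th block. Each of these maps sends the supports of $u_0^z$ and $u_0^{z'}$ to within $\eta/2L$ of the image of $z$. Hence $v(\zeta)$ and $v'(\zeta)$ both lie between
\[
v_-(\zeta)=L^{-1}\eta^{-2d}\varrho(B(\zeta,\eta/2L))\qquad\text{and}\qquad v_+(\zeta)=L\eta^{-2d}\varrho(B(\zeta,2L\eta)).
\]
Partition $N$ into cells $\Delta$ of diameter less than $\eta/2L$, each containing a ball of comparable radius. Both $\|v_-\|^2$ and $\|v_+\|^2$ are comparable to $\eta^{-2d}\sum_\Delta\varrho(\Delta)^2$. So
\[
\langle v,v'\rangle\ge\|v_-\|^2\ge C^{-1}(\|v\|+\|v'\|)^2,
\]
with $C$ independent of $n$. Together with \eqref{eq:relative}, this gives $\langle u^z_i,u^{z'}_i\rangle>0$ for large $n$. Thus there are words $g,g'$ of length $i$ such that $gB(z,\rho)$ meets $g'B(z',\rho)$.

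\emph{Step 3: iteration over the scales.} Let now $z,z'$ be arbitrary points with $\dist(z,z')\le\eta_n/20L$. Apply Step 2 to the nearest net points. The word $b_n=g'^{-1}g$ satisfies
\[
\dist(b_nz,z')\le6\rho\le\eta_{n+1}/20L .
\]
Repeat with the pair $b_nz,z'$ at level $n+1$, and so on. Since $\sum_j\|b_j-\id\|_{C^1}<\infty$, the products $b_j\cdots b_n$ converge in $C^1$ to a diffeomorphism that sends $z$ to $z'$. So the orbits of $\overline{G_{\mathrm r}}$ are open, and there is only one.
\end{proof}

\begin{proof}[Proof of the second part of Proposition \ref{prop:dense}]
Fix parameters as in Lemma \ref{lem:transitive}, and fix $z\in N$. Let $R$ be a reserved rectangle. Choose $b\in\overline{G_{\mathrm r}}$ with $b\,g_{R,0}(z)=z$, and put $p=h^u_{x,c}h^s_{o,x}(z)$.

Let $A\in\mathrm{Sp}(E^c(p))$ be close to the identity. Cutting off a quadratic Hamiltonian in a Darboux chart at $p$, we obtain a $C^\infty$ small $K_R$ such that $\Phi_R(p)=p$ and $D\Phi_R(p)=A\oplus\id$ on $E^c\oplus(E^s\oplus E^u)$. Then $p\in\Gamma_R$ and $T_p\Gamma_R=E^c(p)$, so $\vartheta_R(p)=p$ and $D\vartheta_R(p)=A$. By \eqref{eq:indep}, the map $b\circ g_R(F')$ fixes $z$. As $A$ varies, its derivative at $z$ fills a nonempty open subset of $\mathrm{Sp}(T_zN)$.

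We choose these derivatives one after another, using distinct reserved rectangles. Let $\mathbf H$ be the Zariski closure of the group generated by those already chosen. If $\mathbf H\neq\mathrm{Sp}(T_zN)$, the matrices with a positive power in $\mathbf H$ form a countable union of proper subvarieties, and we choose the next derivative outside it. The group $\mathbf H$ has infinite index in the new Zariski closure, so the dimension increases. After finitely many steps the derivatives generate a Zariski dense group.

By Furstenberg's lemma \cite[\S3.2]{Zi}, a unimodular linear group that preserves a probability measure on projective space is relatively compact, or has a finite index subgroup that preserves a proper nonzero subspace. Neither is possible for a Zariski dense subgroup of the symplectic group. Hence $\overline{G(F')}$ is rich.
\end{proof}

\section{Proof of Theorem \ref{thm:C}}

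The leaves are compact and $\sigma$ is expansive, so the center foliation is plaque expansive. By \cite[Theorem 7.1]{HPS}, $\mathcal X(F')=X$ for $F'$ close to $F$, and this lamination remains $1$-normally hyperbolic. In view of Section \ref{sec:outline}, it suffices to prove the K-property of volume for a $C^2$ map $F'$ such that $G(F')$ is ergodic.

We use two results of Burns and Wilkinson on center bunched partially hyperbolic $C^2$ diffeomorphisms \cite[Theorems 5.1 and 0.1]{BW}. Call a set \emph{saturated} if it is a union of strong stable leaves and also of strong unstable leaves. First, the Lebesgue density points of a measurable saturated set form a saturated set. Second, if the map preserves volume and every measurable saturated set is null or conull, then volume has the K-property.

Let $A$ be measurable and saturated. Replacing it by its set of density points, we may assume that it is Borel. The set $A\cap N_o$ is invariant under $G(F')$. Passing to the complement if necessary, we have $\mu_o(A)=0$. For every $\omega$ the set $W^s(\omega)$ meets $W^u(o)$, and holonomies preserve measure. So $\mu_\omega(A)=0$ for all $\omega$. Since $\Omega^u_\omega$ is a $C^1$ submersion, $A$ is null in $W^{cu}_\omega$. This manifold is a transversal to the strong stable foliation, which is absolutely continuous \cite{BP}. Hence $A$ has zero volume in a neighbourhood of every leaf. \qed

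\section{Genericity for real-analytic unfoldings}\label{sec:generic}

In this section we prove Proposition \ref{prop:melnikov}. After a slight increase of $\alpha$, we choose a smooth metric on $N$ with $\|DF_N^{\pm1}\|<\alpha$. The chain rule and induction on $n$ give, for vector fields on $N$,
\begin{equation}\label{eq:pullback}
\|(F_N^n)^*Y\|_{C^l}\le C_l\,\alpha^{(l+1)|n|}\|Y\|_{C^l}.
\end{equation}
The bracket in \eqref{eq:melnikov} has $C^l$ norm $O(\lambda^{|n|}\|Z\|_{C^{l+1}})$. Since $\alpha^2\lambda<1$, the series converges in $C^1$ with the stated bound. By interpolation it converges in $C^{1+\beta}$, where we fix $\beta\in(0,1)$ with $\alpha^{2+\beta}\lambda<1$.

\subsection{First order expansion of the loops}
Let $\omega'\in W^s_\loc(\omega)$, with both points in $\widehat\Sigma$. Put
\[
\Delta_n=Z_{\sigma^n\omega}-Z_{\sigma^n\omega'},\qquad Y_n=\sum_{j\ge0}(F_N^j)^*\Delta_{n+j},
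\]
so that $\|Y_n\|_{C^1}=O(\lambda^n)$. We claim that the holonomy of $F_\varepsilon$ satisfies
\begin{equation}\label{eq:expansion}
h^s_{\omega,\omega'}=\id+\varepsilon Y_0+o_{C^1}(\varepsilon).
\end{equation}

Let $u_0$ be a unit vector tangent to $N_\omega(F_\varepsilon)$ at $p_0$, and let $(p_0',u_0')$ be its image under the holonomy. Denote their orbits by $(p_n,u_n)$ and $(p_n',u_n')$, and the projections of these to $TN$ by $(z_n,v_n)$ and $(z_n',v_n')$. In normal coordinates at $z_n$ put $\zeta_n=z_n'-z_n$ and $\dot\zeta_n=v_n'-v_n$. By continuity of the holonomies, $\sup_n|\zeta_n|\to0$ as $\varepsilon\to0$. By \eqref{eq:tangent}, uniformly in $\varepsilon$,
\begin{equation}\label{eq:apriori}
|p_n'-p_n|+|\zeta_n|\le C\lambda^n,\qquad |u_n'-u_n|+|\dot\zeta_n|\le C(\alpha\lambda)^n .
\end{equation}

In these coordinates the $N$-component of $\Psi_\varepsilon$ is $z+\varepsilon Z^\varepsilon$, where $Z^\varepsilon$ converges in $C^2$ to the $N$-component of $Z$. Let $S_n$ be the expression of $F_N^{-1}$ in the charts at $z_{n+1}$ and $z_n$. Subtracting the equations of the two orbits gives
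\begin{align*}
\zeta_n&=S_n(\zeta_{n+1})-S_n(0)+\varepsilon\big(Z^\varepsilon(p_n)-Z^\varepsilon(p_n')\big),\\
\dot\zeta_n&=DS_n(\zeta_{n+1})\dot\zeta_{n+1}+\big(DS_n(\zeta_{n+1})-DS_n(0)\big)v_{n+1}+\varepsilon\big(DZ^\varepsilon(p_n)u_n-DZ^\varepsilon(p_n')u_n'\big).
\end{align*}
For small $\varepsilon$, the first line gives $|\zeta_n|\le\alpha|\zeta_{n+1}|+C\varepsilon\lambda^n$. Iterating, and using \eqref{eq:apriori} with $\alpha\lambda<1$, we obtain $|\zeta_n|\le C\varepsilon\lambda^n$. The second line then gives $|\dot\zeta_n|\le\alpha|\dot\zeta_{n+1}|+C\varepsilon(\alpha\lambda)^n$. Since $\alpha^2\lambda<1$, the same iteration yields $|\dot\zeta_n|\le C\varepsilon(\alpha\lambda)^n$. (For negative $\varepsilon$, read $|\varepsilon|$ in these bounds.)

Now let $\varepsilon\to0$ along any sequence for which $(z_0,v_0)$ converges. Every accumulation point $(\xi_n,\dot\xi_n)_n$ of $(\zeta_n/\varepsilon,\dot\zeta_n/\varepsilon)_n$ satisfies $\xi_n=O(\lambda^n)$, $\dot\xi_n=O((\alpha\lambda)^n)$ and, along the limiting orbit of $F_N$,
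\[
\xi_n=DS_n\,\xi_{n+1}+\Delta_n(z_n),\qquad \dot\xi_n=DS_n\,\dot\xi_{n+1}+D^2S_n(\xi_{n+1},v_{n+1})+D\Delta_n(z_n)v_n .
\]
The iteration above shows that this system has at most one solution with these bounds. Since $Y_n=\Delta_n+F_N^*Y_{n+1}$, the sequence $(Y_n(z_n),DY_n(z_n)v_n)$ is such a solution. By compactness, this proves \eqref{eq:expansion}.

The family $F_\varepsilon^{-1}$ has generator $-(F_0)_*Z$. Applying \eqref{eq:expansion} to it, we find that the first order term of $h^u_{\omega,\omega'}$ is $\sum_{n<0}(F_N^n)^*(Z_{\sigma^n\omega'}-Z_{\sigma^n\omega})$. Adding the contributions of the four sides of $R$ gives item (1).

\subsection{Verification of the spanning condition}
Let $D=\dim\mathcal J_z$. Choose $m>D+2d/\beta$ and distinct rectangles $R_1,\dots,R_m$, with corners $c_1,\dots,c_m$. By Lemma \ref{lem:isolated} there are bump functions $\chi_i$ on $M$ that equal $1$ at $c_i$ and vanish at every other point of the orbits of the corners. For a smooth function $h$ on $N$, let $Z$ be the Hamiltonian field of $\chi_ih$. By \eqref{eq:melnikov}, $Y_{R_i}$ is the Hamiltonian field of $h$, and $Y_{R_j}=0$ for $j\ne i$. Every such Hamiltonian $K$ has the form \eqref{eq:K}, with $f(\cdot,s)=K\circ(\phi^s)^{-1}$.

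By compactness of $N$, there is therefore a finite dimensional space $E$ of smooth Hamiltonians such that the linear map
\[
E\to(\mathcal J_z)^m,\qquad e\mapsto(j^1_zY_{R_i})_{i=1}^m,
\]
is onto for every $z\in N$. This property survives a $C^3$ small change of a basis of $E$. So we may take $E$ inside any $C^3$ dense vector space, for instance that of real-analytic Hamiltonians.

Fix $f$ and a ball in $E$. For $e$ in this ball, the jets $z\mapsto j^1_zY_{R_i}$ associated with $f+e$ are uniformly $\beta$-H\"older. If \eqref{eq:span} fails, there are $z\in N$ and a unit functional $\xi$ on $\mathcal J_z$ that annihilates all $m$ jets. Work in finitely many trivializations of $\mathcal J$, and take an $s^{1/\beta}$-net of points and an $s$-net of functionals. For one of these $O(s^{-2d/\beta-D})$ pairs $(z,\xi)$, we then have
\[
|\xi(j^1_zY_{R_i})|\le Cs,\qquad i=1,\dots,m .
\]
For a fixed pair, these $m$ quantities form an affine function of $e$ with uniformly surjective linear part. So the inequalities define a set of measure $O(s^m)$. The set of $e$ for which \eqref{eq:span} fails thus has measure $O(s^{m-D-2d/\beta})$ for every small $s>0$, and is null. The argument for $\theta+\mathrm de$ is identical. This proves item (2). \qed

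\end{document}
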